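\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\hc}{\widehat c}
\newcommand{\hch}{\widehat{\mathrm{ch}}_2}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

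\title[Nef anticanonical divisor and vanishing second Chern number]{Varieties with nef anticanonical divisor and vanishing second Chern number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a $\Q$-factorial klt projective variety of dimension $n$ with $-K_X$ nef of numerical dimension $\nu$, and let $A$ be ample. For $j<\nu$ we show that $\hc_2(X)\cdot(-K_X)^j\cdot A^{n-2-j}$ vanishes exactly when $j=\nu-1$ and $X$ becomes, after a suitable crepant contraction and a quasi-\'etale cover, a flat bundle of weak Fano varieties over an abelian variety. This answers H.~Liu's question on the equation $c_1^{n-2}c_2=0$ for $\nu\ge n-1$, in every dimension. It also extends the Demailly--Peternell--Schneider theorem on nef tangent bundles to projective varieties with quotient singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

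Equality in a Chern number inequality often determines the geometry of a variety. The model is the consequence of Yau's theorem \cite{Yau} that a compact K\"ahler manifold with $c_1=c_2=0$ is covered by a torus; for singular versions see \cite{LT}. For varieties with nef canonical divisor the basic inequality is Miyaoka's \cite{Miy}. Its equality cases, including those where the second Chern class is paired with powers of the canonical class, are studied in \cite{HS,IMM,Mul}.

Suppose instead that $-K_X$ is nef. Ou \cite{Ou} proved that $c_2(X)$ is nonnegative on products of nef divisors; see \cite{Cao} for an earlier case and \cite{IMM,IJZ} for singular varieties. If $c_2(X)$ vanishes on a product of \emph{ample} divisors, then a quasi-\'etale cover of $X$ is an abelian variety or a $\PP^1$-bundle over one. This is due to Ou for manifolds and to Iwai--Matsumura--M\"uller \cite{IMM} for klt varieties. Much less is known when some of the divisors are replaced by $-K_X$. The following question of H.~Liu is recorded as \cite[Question 1.1(1)]{IJL}.

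\begin{question}\label{q}
Can one classify the terminal projective varieties $X$ of dimension $n$ with $-K_X$ nef and $c_1(X)^{n-2}\cdot c_2(X)=0$?
\end{question}

Iwai--Jiang--Liu \cite{IJL} showed that the number is positive when $-K_X$ is big; see also the Kawamata--Miyaoka type inequality in \cite{Liu}. In dimension three they described the varieties in question that are not rationally connected, and for the rationally connected ones they listed the possible indices of the singularities. The difficulty is that a nef anticanonical divisor need not be semiample. There is no anticanonical fibration to work with, and the structure theorems of \cite{CH,MW} say nothing about the rationally connected factor.

In this paper we treat every dimension and every numerical dimension. Recall that the numerical dimension $\nu$ of a nef divisor $P$ is the largest $j$ with $P^j\cdot A^{n-j}>0$, where $A$ is ample. Call a prime divisor $D\subset X$ \emph{null} if
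\[
D\cdot(-K_X)^{\nu-1}\cdot A^{n-\nu}=0 .
\]
There are finitely many null divisors (Lemma \ref{null}). We write $\hc_2$ for the orbifold second Chern class. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a $\Q$-factorial klt complex projective variety of dimension $n\ge2$, with $-K_X$ nef of numerical dimension $\nu\ge1$. Let $A$ be ample and let $0\le j\le\min\{\nu-1,n-2\}$. Then equality holds in
\begin{equation}\label{ineq}
\hc_2(X)\cdot(-K_X)^j\cdot A^{n-2-j}\ \ge\ 0
\end{equation}
if and only if $j=\nu-1$ and there exist
\begin{enumerate}
\item a crepant birational contraction $\varphi\colon X\dashrightarrow X'$ to a $\Q$-factorial klt projective variety, which is an open embedding on the complement of the null divisors;
\item a quasi-\'etale cover $\tX\to X'$;
\item a locally constant fibration $\tX\to B$ onto an abelian variety of dimension $n-\nu$, whose fibre $F$ is klt with $-K_F$ nef and big.
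\end{enumerate}
\end{thm}

\noindent The new content is the equality case $j=\nu-1\ge1$. The contraction cannot be omitted even when $X$ is smooth: Example \ref{ex} gives rationally connected manifolds with $\nu=n-1$ and $c_1^{n-2}c_2=0$ in every dimension $n\ge5$.

The proof begins with Miyaoka's method of applying the Bogomolov inequality and the Hodge index theorem to a Harder--Narasimhan filtration. The new step is to apply it to the sheaves of jets of an ample line bundle along the rationally connected foliation. A bounded part of these sheaves carries a connection along the leaves, and this forces $-K_X$ to be big on the leaves. Slope estimates for jets along leaves come from the algebraicity criteria of \cite{Bost,BM,CP}. Birational modifications also occur in the results of Hao--Schreieder \cite{HS} for minimal varieties.

Taking $j=n-2$, we obtain an answer to Question \ref{q} for $\nu\ge n-1$.

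\begin{cor}\label{liu}
Let $X$ be a klt projective variety of dimension $n\ge2$, with $-K_X$ nef of numerical dimension $\nu\ge n-1$. Then $c_1(X)^{n-2}\cdot\hc_2(X)=0$ if and only if $\nu=n-1$ and a small $\Q$-factorialization of $X$ satisfies {\rm(1)--(3)} above, with $B$ an elliptic curve.
\end{cor}

Demailly--Peternell--Schneider \cite{DPS} proved that a manifold with nef tangent bundle is, up to an \'etale cover, a Fano fibration over a torus. Their proof uses the formula $\chi(\cO_X)=\int\mathrm{td}(X)$, which fails for orbifolds. Theorem \ref{main} gives a different proof in the projective case, and it allows singularities.

\begin{cor}\label{dps}
Let $X$ be a projective variety with quotient singularities whose orbifold tangent bundle is nef. Then some quasi-\'etale cover of $X$ is a locally constant fibration over an abelian variety, with Fano fibre. In particular, if $\pi_1(X_{\rm reg})$ is finite, then $-K_X$ is ample.
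\end{cor}

For $\nu\le n-3$ the equation in Question \ref{q} holds automatically. The remaining value $\nu=n-2$ corresponds to $j=\nu$, and we do not classify it. The conclusion of Theorem \ref{main} is false there. For example, the product of two rational elliptic surfaces is simply connected, has no null divisors, and satisfies $\nu=2$ and $c_1^2c_2=0$.

\section{Orbifold Chern classes and null divisors}

We work over $\mathbb C$. An open set is \emph{big} if its complement has codimension at least two. A \emph{quasi-\'etale cover} is a finite surjective map of normal varieties that is \'etale over a big open set. We write $\pi^{[*]}$ for the reflexive pull-back, and tensor operations on sheaves are taken reflexively. Nef divisors are $\Q$-Cartier. For a cycle class $Z$, the notation $Z\equiv0$ means that $Z$ has degree zero against all products of Cartier divisors.

We often use the following \emph{monotonicity principle}. A multilinear form on divisor classes that is nonnegative on nef classes and vanishes at $(A,\dots,A)$, for one ample $A$, is identically zero. Indeed, every nef $H$ has $CA-H$ nef for large $C$, and nef classes span.

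Let $X$ be klt and projective of dimension $n\ge 2$. Outside a closed set of codimension at least three, $X$ has quotient singularities \cite[Proposition 9.3]{GKKP}. This open set is the coarse space of a smooth Deligne--Mumford stack $\cX^\circ$ with trivial stabilizers in codimension one. A reflexive sheaf $E$ on $X$ gives a vector bundle on $\cX^\circ$, after shrinking in codimension three. Since $A_{n-2}(\cX^\circ)_\Q=A_{n-2}(X)_\Q$ by \cite{Vis}, we obtain classes
\[
\hc_2(E),\qquad c_1(E)^2,\qquad \hch(E)=\tfrac12c_1(E)^2-\hc_2(E)\qquad\text{in }A_{n-2}(X)_\Q .
\]
They are compatible with restriction to open sets and with quasi-\'etale covers, and their degrees are the usual $\Q$-Chern numbers. We put $\hc_2(X)=\hc_2(T_X)$.

The following facts are standard; see \cite[Section 2]{IMM} for (a)--(c) and \cite{GKP} for (d). Here $S$ is a product of $n-2$ nef divisors. In (a) and (b) the nef case is a limit of the ample case.
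\begin{enumerate}
\item[(a)] The form $(D,D')\mapsto D\cdot D'\cdot S$ on Weil divisors has at most one positive eigenvalue (Hodge index theorem).
\item[(b)] If $E$ is filtered by saturated subsheaves with quotients $G_i$, then $\hch(E)\cdot S\le\sum\hch(G_i^{**})\cdot S$. For filtrations by subbundles on $\cX^\circ$, the class $\hch$ is additive.
\item[(c)] If $S$ is a product of ample divisors, $H$ is ample and $E$ is $(H\cdot S)$-semistable, then $2\,\hch(E)\cdot S\le c_1(E)^2\cdot S/\rk E$ (Bogomolov inequality).
\item[(d)] Harder--Narasimhan (HN) filtrations exist for any product of $n-1$ nef divisors. They are compatible with finite covers, and $\mu_{\max}$, $\mu_{\min}$ are finite and additive under tensor products.
\end{enumerate}

A morphism $f\colon\tX\to Y$ is a \emph{locally constant fibration} with fibre $F$ if $\tX=(\widehat Y\times F)/\pi_1(Y)$ for a representation $\pi_1(Y)\to\Aut(F)$, where $\widehat Y$ is the universal cover. Then $T_{\tX}=T_f\oplus f^{[*]}T_Y$, where $T_f$ is the relative tangent sheaf. We need three theorems.

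\begin{thm}[{\cite[Theorem 1.4]{Ou}}]\label{ou}
Let $X$ be $\Q$-factorial, klt and projective with $-K_X$ nef. Every torsion-free quotient of $T_X$ has nonnegative degree on all movable curve classes, that is, it has pseudo-effective first Chern class.
\end{thm}

\noindent By passing to a small $\Q$-factorialization, nonnegativity on products of nef divisors holds without $\Q$-factoriality.

\begin{thm}[{\cite[Theorem 1.1]{MW}}]\label{mw}
A klt projective variety with nef anticanonical divisor has a quasi-\'etale cover that is a locally constant fibration, with rationally connected klt fibre, over a klt projective variety $Y$ with $K_Y\equiv0$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{LT}}]\label{lt}
A klt projective variety $Y$ with $K_Y\equiv0$ and $\hc_2(Y)\cdot H^{\dim Y-2}=0$ for an ample $H$ has a quasi-\'etale cover by an abelian variety.
\end{thm}

The next two lemmas are known. We include proofs in the form we need.

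\begin{lemma}\label{bog}
The inequality in {\rm(c)} holds for every product $S$ of nef divisors and every nef $H$ with $H^2\cdot S>0$.
\end{lemma}

\begin{proof}
Add $tA$ to $H$ and to each factor of $S$, with $t>0$ rational, to get $H_t$ and $S_t$. Let $r=\rk E$ and $\xi=c_1(E)$. Let $r_i,\xi_i$ be the ranks and first Chern classes of the HN quotients for $H_t\cdot S_t$. By (a)--(c),
\begin{align*}
2\,\hch(E)\cdot S_t&\le\frac{\xi^2\cdot S_t}{r}+\sum r_i\Big(\frac{\xi_i}{r_i}-\frac\xi r\Big)^2\cdot S_t\\
&\le\frac{\xi^2\cdot S_t}{r}+\frac{r\,(\mu_{\max}-\mu_{\min})^2}{H_t^2\cdot S_t},
\end{align*}
with slopes taken for $H_t\cdot S_t$. This class is $H\cdot S$ plus positive powers of $t$ times fixed products of nef divisors. As $E$ is $(H\cdot S)$-semistable, $\mu_{\max}-\mu_{\min}=O(t)$. Let $t\to0$.
\end{proof}

For a locally constant fibration, call a line bundle \emph{horizontal} if it is induced by a $\pi_1(Y)$-linearized line bundle on $F$. A multiple of $K_{\tX/Y}$ is horizontal.

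\begin{lemma}[Bott vanishing \cite{Bott}]\label{bott}
The product of the first Chern classes of $\dim F+1$ horizontal line bundles is numerically trivial.
\end{lemma}

\begin{proof}
Pull back to a resolution of $Y$ and replace $F$ by its functorial resolution. We may then assume that $\tX$ is a compact manifold. The local projections to $F$ define a foliation whose conormal bundle $N^*$ has rank $d=\dim F$. The transition functions of a horizontal line bundle can be chosen to be functions on $F$, so its class in $H^1(\Omega^1)$ comes from $H^1(N^*)$. The product therefore comes from $H^{d+1}(\Lambda^{d+1}N^*)=0$.
\end{proof}

In the rest of this section $X$ is $\Q$-factorial, klt and projective, and $P=-K_X$ is nef of numerical dimension $\nu\ge1$. A prime divisor $D$ is null exactly when $P|_D$ has numerical dimension at most $\nu-2$. The same bound then holds on every subvariety of $D$, because a subvariety is a component of a complete intersection of ample divisors in $D$.

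We use the divisorial Zariski decomposition $D\equiv M+N_\sigma(D)$ of a pseudo-effective class \cite[Chapter III]{Nak}, pushed forward from a resolution. The divisor $N_\sigma(D)$ is effective, and the number of its components is bounded in terms of $X$. The class $M$ is a limit of movable divisors. Hence $M\cdot D'\cdot S\ge0$ for every pseudo-effective $D'$ and every product $S$ of nef divisors.

\begin{lemma}\label{null}
Let $D$ be a pseudo-effective $\R$-divisor with $D\cdot P^{\nu-1}\cdot A^{n-\nu}=0$.
\begin{enumerate}
\item If $D\not\equiv0$, there is a product $S$ of nef divisors with $D\cdot P\cdot S=0$ and $D^2\cdot S<0$.
\item $D$ is numerically equivalent to an effective combination of null divisors.
\item If $D$ is effective and $c\ge0$, then $N_\sigma(cP+D)=D$.
\end{enumerate}
In particular, $X$ has finitely many null divisors.
\end{lemma}

\begin{proof}
(1) We have $D\cdot A^{n-1}>0$. Let $i$ be minimal with $D\cdot P^i\cdot A^{n-1-i}=0$, so that $1\le i\le\nu-1$. Put $S=P^{i-1}\cdot A^{n-1-i}$. Then $P^2\cdot S>0$, $D\cdot P\cdot S=0$ and $D\cdot A\cdot S>0$. The Hodge index theorem gives $D^2\cdot S<0$.

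(2) Both $M$ and $N_\sigma(D)$ have degree zero on $P^{\nu-1}\cdot A^{n-\nu}$. So the components of $N_\sigma(D)$ are null, and $M\equiv0$ by (1).

(3) Since $P$ is nef, $D'=D-N_\sigma(cP+D)$ is effective. Suppose $D'\neq0$, and apply (1) to $D'$. Then $(cP+D')\cdot D'\cdot S<0$. This is impossible, because $cP+D'$ is a limit of movable divisors.

The last assertion follows from (3) and the bound on the number of components of $N_\sigma$.
\end{proof}

\begin{prop}\label{contract}
There is a map $\varphi\colon X\dashrightarrow X'$ as in Theorem \ref{main}(1) that contracts every null divisor. The divisor $-K_{X'}$ is nef of numerical dimension $\nu$, and $X'$ has no null divisors.
\end{prop}

\begin{proof}
Let $D$ be the sum of the null divisors. Choose a rational $\varepsilon>0$ with $(X,\varepsilon D)$ klt, and an integer $r>0$ with $rP$ Cartier. Put $c=2nr$. By Lemma \ref{null}(3), for small rational $\delta>0$ every component of $D$ occurs in $N_\sigma(cP+\varepsilon D+\delta A)$. Choose klt boundaries
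\[
\Theta\sim_\Q\varepsilon D+\delta A,\qquad \Delta\sim_\Q\varepsilon D+\delta A+(c+1)P .
\]
Both $\Delta$ and $K_X+\Delta\sim_\Q cP+\varepsilon D+\delta A$ are big. By \cite{BCHM}, a $(K_X+\Delta)$-minimal model program with scaling ends with a minimal model $X'$.

We claim that every step is trivial for the anticanonical divisor. Suppose that on the $i$-th model the pair $(X_i,\Theta_i)$ is klt, and $rP_i=-rK_{X_i}$ is nef and Cartier. The ray to be contracted is $(K_{X_i}+\Theta_i)$-negative. By \cite{Kaw} it contains a curve $C$ with $(K_{X_i}+\Theta_i)\cdot C\ge-2n$. If $P_i\cdot C>0$, then
\[
(K_{X_i}+\Delta_i)\cdot C\ge-2n+(c+1)/r>0,
\]
a contradiction. Thus $P_i\cdot C=0$, and $rP_i$ descends to a Cartier divisor by the contraction theorem. The step is also a step of a $(K_{X_i}+\Theta_i)$-program, so the hypotheses persist. Hence $\varphi$ is crepant.

The program contracts every component of $N_\sigma(K_X+\Delta)$. It is an isomorphism outside the stable base locus of $K_X+\Delta$, which lies in $D$ because $cP+\delta A$ is ample. Finally, a null divisor on $X'$ would have null strict transform on $X$, since $\varphi$ is crepant.
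\end{proof}

\begin{lemma}\label{invariance}
Let $\varphi\colon X\dashrightarrow X'$ be as in Theorem \ref{main}(1), and let $P'=-K_{X'}$. Then $\hc_2(X)\cdot P^{\nu-1}\equiv0$ if and only if $\hc_2(X')\cdot P'^{\,\nu-1}\equiv0$.
\end{lemma}

\begin{proof}
Let $U$ be the complement of the null divisors. Let $W$ be the normalized graph of $\varphi$, with projections $p$ and $q$, and put $P_W=p^*P=q^*P'$. We identify $U$ with $p^{-1}(U)=q^{-1}(\varphi(U))$ and set $Z=W\setminus U$. On any subvariety of $Z$, the divisor $P_W$ is pulled back from a subvariety of a null divisor. So $P_W^{\nu-1}$ is numerically trivial on all cycles supported on $Z$.

Let $\Gamma$ be the closure in $W$ of a cycle representing $\hc_2(U)$. The classes $p_*\Gamma-\hc_2(X)$ and $q_*\Gamma-\hc_2(X')$ are pushed forward from $Z$. Moreover, by $\Q$-factoriality, any Cartier divisor $H$ on $W$ differs from $p^*p_*H$ and from $q^*q_*H$ by $\Q$-Cartier divisors supported on $Z$. Hence each of the two conditions is equivalent to $\Gamma\cdot P_W^{\nu-1}\equiv0$.
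\end{proof}

\section{Jets along the rationally connected foliation}

This section proves the following theorem.

\begin{thm}\label{core}
Let $X$ be $\Q$-factorial, klt and projective, with $P=-K_X$ nef of numerical dimension $1\le\nu\le n-1$. Suppose that $X$ has no null divisors and that $\hc_2(X)\cdot P^{\nu-1}\equiv0$. Then a quasi-\'etale cover of $X$ is a locally constant fibration over an abelian variety of dimension $n-\nu$, and the anticanonical divisor of the fibre is nef and big.
\end{thm}

\noindent The main point is bigness on the fibre. We compare two polarizations,
\[
\alpha=P^\nu\cdot A^{n-\nu-1}\qquad\text{and}\qquad\beta=P^{\nu-1}\cdot A^{n-\nu}.
\]
The relative tangent sheaf has slope zero for $\alpha$ and positive slopes for $\beta$. The next proposition says that, when the second Chern character vanishes, filtering by $\beta$-slopes does not disturb $\alpha$-slopes.

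\begin{prop}\label{key}
Let $X$ be klt and projective. Let $S$ be a product of $n-2$ nef divisors, $P$ a nef divisor and $A$ an ample divisor, with $P^2\cdot S=0$ and $P\cdot A\cdot S>0$. Let $E$ be a reflexive sheaf that is semistable of slope zero for $P\cdot S$. Then $\hch(E)\cdot S\le0$. If equality holds, then every step of the HN filtration of $E$ for $A\cdot S$ has degree zero on $P\cdot S$.
\end{prop}

\begin{proof}
Put $p=P\cdot A\cdot S>0$ and $q=A^2\cdot S$. Then $q>0$, since $CA-P$ is nef for large $C$. Let $E_1\subset\dots\subset E_s=E$ be the HN filtration for $A\cdot S$. Let $r_i,\xi_i$ be the ranks and first Chern classes of its quotients, and set
\[
a_i=\xi_i\cdot P\cdot S/r_i,\qquad b_i=\xi_i\cdot A\cdot S/r_i .
\]
The plane spanned by $P$ and $A$ has signature $(1,1)$, so its orthogonal complement is negative semidefinite. Projecting $\xi_i/r_i$ to this plane gives
\[
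(\xi_i/r_i)^2\cdot S\le\frac{2a_ib_i}{p}-\frac{q\,a_i^2}{p^2}.
\]
By (b) and Lemma \ref{bog},
\begin{equation}\label{keyineq}
2\,\hch(E)\cdot S\le\frac2p\sum r_ia_ib_i-\frac q{p^2}\sum r_ia_i^2 .
\end{equation}
The partial sums $d_k=\sum_{i\le k}r_ia_i=c_1(E_k)\cdot P\cdot S$ are nonpositive by semistability, and $d_s=0$. As $b_1>\dots>b_s$, summation by parts gives
\[
\sum r_ia_ib_i=\sum_{k<s}d_k(b_k-b_{k+1})\le0 .
\]
So the right side of \eqref{keyineq} is nonpositive, and it vanishes only if all $a_i$ are zero.
\end{proof}

\begin{defn}
Let $X$ be klt and projective, with $P=-K_X$ nef of numerical dimension $1\le\nu\le n-1$. Put $k=n-\nu-1$. A reflexive sheaf is \emph{neutral} if it is semistable of slope zero for $P^\nu\cdot H_1\cdots H_k$, for all nef divisors $H_1,\dots,H_k$.
\end{defn}

The sheaf $T_X$ is neutral, by Theorem \ref{ou} and $P^{\nu+1}\equiv0$. Neutrality is preserved by direct summands, duals, symmetric powers and extensions.

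\begin{cor}\label{sign}
If $E$ is neutral, then $\hch(E)\cdot P^{\nu-1}\cdot H_1\cdots H_k\le0$ for all nef $H_i$. In particular, $\hc_2(X)\cdot P^{\nu-1}\equiv-\hch(T_X)\cdot P^{\nu-1}$ is nonnegative on nef divisors.
\end{cor}

\begin{proof}
For ample $H_i$, apply Proposition \ref{key} with $S=P^{\nu-1}\cdot H_1\cdots H_k$. Then pass to the limit.
\end{proof}

We next identify the part of $T_X$ with positive $\beta$-slopes. No assumption on $\hc_2$ is needed here, and $\nu=n$ is allowed.

\begin{prop}\label{foliation}
Let $X$ be $\Q$-factorial, klt and projective, with $P=-K_X$ nef of numerical dimension $\nu\ge1$, and without null divisors. Let $\cF\subset T_X$ be the largest subsheaf whose $\beta$-HN slopes are all positive. There are a quasi-\'etale cover $\pi\colon\tX\to X$ and a fibration $f\colon\tX\to Y$ as in Theorem \ref{mw} such that
\[
T_f=\pi^{[*]}\cF .
\]
Moreover, $\cF$ is a foliation and a direct summand of $T_X$, and $\rk\cF\ge\nu$.
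\end{prop}

\begin{proof}
Let $\cQ=T_X/\cF$, of rank $q$. By Theorem \ref{ou}, $c_1(\cQ)$ is pseudo-effective, and by the definition of $\cF$ its $\beta$-degree is then zero. Lemma \ref{null}(2) gives $c_1(\cQ)\equiv0$. So a multiple of $\det\cQ$ lies in $\Pic^0(X)$. This group is divisible, hence there is $N\in\Pic^0(X)$ such that $\det\cQ\otimes N^{-1}$ is torsion. Take the associated cyclic quasi-\'etale cover and apply Theorem \ref{mw} to it. We obtain $\pi$ and $f$, with fibre $F$, such that $\pi^{[*]}\det\cQ\cong\pi^*N$.

The map $T_X\to\cQ$ defines a reflexive $q$-form $\theta$ on $\tX$ with values in $\pi^*N$, whose kernel at a general point is $\pi^{[*]}\cF$. Over a small ball in $Y_{\rm reg}$ with coordinates $y$, the fibration is a product, and we can write $\theta=\sum_I\theta_I\wedge dy_I$ with relative forms $\theta_I$. Since $F$ is klt and rationally connected, $\Pic^0(F)=0$ and $F$ has no nonzero reflexive forms of positive degree \cite[Theorem 5.1]{GKKP}. Thus $\theta_I=0$ unless $|I|=q$. This shows $T_f\subset\pi^{[*]}\cF$.

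Conversely, $f^{[*]}T_Y$ is a quotient of $T_{\tX}$ with numerically trivial first Chern class. By Theorem \ref{ou} it is semistable of slope zero for $\pi^*\beta$. All slopes of $\pi^{[*]}\cF$ are positive, so $\pi^{[*]}\cF\to f^{[*]}T_Y$ vanishes. Hence $T_f=\pi^{[*]}\cF$, and $\cF$ is a foliation.

The normalized trace of the projection $T_{\tX}\to T_f$ is a projection $T_X\to\cF$ over a big open set, and it extends by reflexivity. Finally, $\pi^*P\equiv-K_{\tX/Y}$, so Lemma \ref{bott} gives $\nu\le\dim F=\rk\cF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Take $\cF$, $\pi$, $f$ and $F$ from Proposition \ref{foliation}, and write $T_X=\cF\oplus\cQ$. Both summands are neutral. By the hypothesis and Corollary \ref{sign},
\begin{equation}\label{both}
\hch(\cF)\cdot P^{\nu-1}\equiv0,\qquad\hch(\cQ)\cdot P^{\nu-1}\equiv0 .
\end{equation}
Also $c_1(\cF)^2\cdot P^{\nu-1}\equiv0$, because $c_1(\cF)\equiv P$.

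\smallskip\noindent\emph{Step 1. The jet sheaves.}
As a direct summand of the tangent bundle, $\cF$ is a regular foliation on $\cX^\circ$. Fix a very ample line bundle $L$ on $X$. Let $J_m$ be the reflexive sheaf on $X$ extending the bundle of $m$-jets of sections of $L$ along the leaves. Then $J_0=L$, and on $\cX^\circ$ there are exact sequences of vector bundles
\[
0\longrightarrow\Sym^m\cF^*\otimes L\longrightarrow J_m\xrightarrow{\ \tau\ }J_{m-1}\longrightarrow0 .
\]
Hence $J_m\otimes L^{-1}$ is neutral. The class $\hch(\Sym^i\cF^*)$ is a linear combination of $\hch(\cF)$ and $c_1(\cF)^2$, so
\begin{equation}\label{jetch}
\hch(J_m\otimes L^{-1})\cdot P^{\nu-1}\equiv0 .
\end{equation}
On $X_{\rm reg}$ we have the Spencer operator $\nabla\colon J_{m+1}\to\cF^*\otimes J_m$. It vanishes on jets of sections of $L$ and satisfies
\begin{equation}\label{leibniz}
\nabla(gs)=d_{\cF}g\otimes\tau(s)+g\nabla s .
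\end{equation}

\smallskip\noindent\emph{Step 2. The nonnegative part stabilizes.}
In this step and the next, slopes are taken for $\beta$. Let $V_m\subset J_m$ be the largest subsheaf with $\mu_{\min}\ge0$. It is a step of the HN filtration, and all slopes of $J_m/V_m$ are negative. It is nonzero, since it contains the jets of the global sections of $L$. Also $\tau(V_{m+1})\subset V_m$.

Put $\delta=\mu_{\min}(\cF)>0$ and $\lambda=L\cdot\beta>0$. The filtration of $J_m$ by order of vanishing induces a filtration of $V_m$. Its $i$-th quotient is a subsheaf of $\Sym^i\cF^*\otimes L$, say of rank $r_{m,i}$. By (d),
\[
0\le c_1(V_m)\cdot\beta\le\sum_{i\le m}r_{m,i}(\lambda-i\delta).
\]
The positive terms add up to at most $C=\lambda\sum_{i<\lambda/\delta}\rk\Sym^i\cF$, which does not depend on $m$. Therefore $r_{m,i}=0$ whenever $i\delta-\lambda>C$. In particular, $\tau\colon V_{m+1}\to V_m$ is injective for large $m$.

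The ranks of the $V_m$ are thus eventually constant. From then on, $c_1(V_m)-c_1(V_{m+1})$ is the class of the effective divisor of $\det\tau$. The numbers $c_1(V_m)\cdot\beta$ are nonincreasing and nonnegative, with bounded denominators, so they too are eventually constant. As $X$ has no null divisors, $\det\tau$ then vanishes on no divisor. We fix $m$ such that $\tau\colon V_{m+1}\to V_m$ is an isomorphism, and put
\[
V=V_m,\qquad M=c_1(V)/\rk V .
\]

\smallskip\noindent\emph{Step 3. The class $M$ comes from $Y$.}
By \eqref{leibniz}, the map
\[
V_{m+1}\longrightarrow\cF^*\otimes(J_m/V_m)
\]
induced by $\nabla$ is $\cO$-linear. Its source has $\mu_{\min}\ge0$ and its target has only negative slopes, so it vanishes. Hence $\nabla\circ\tau^{-1}$ is a partial connection on $V$ along $\cF$ over a big open set.

Let $\mathcal M$ be the pull-back to $\tX$ of a Cartier power of $\det V$. Its restriction to a general fibre $F$ has a holomorphic connection over a big open set. So it has degree zero on general complete intersection curves of arbitrary ample divisors on $F$. By the Hodge index theorem, $\mathcal M|_F\equiv0$. Since $\Pic^0(F)=0$, we may replace $\mathcal M$ by a power and assume that $\mathcal M|_F$ is trivial. As $f$ is locally trivial and $\Pic(F)$ is discrete, $\mathcal M$ is trivial on every fibre. Thus
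\begin{equation}\label{descend}
\pi^*M\equiv f^*M_Y
\end{equation}
for a $\Q$-Cartier divisor $M_Y$ on $Y$.

\smallskip\noindent\emph{Step 4. Bigness on the fibre.}
The sheaf $V\otimes L^{-1}$ is a step of the $\beta$-HN filtration of $J_m\otimes L^{-1}$. By \eqref{jetch} and Proposition \ref{key}, applied with $S=P^{\nu-1}\cdot A^k$,
\[
(L-M)\cdot P^\nu\cdot A^k=0 .
\]
Since $J_m\otimes L^{-1}$ is neutral, we also have $(L-M)\cdot P^\nu\cdot H_1\cdots H_k\ge0$ for all nef $H_i$. Monotonicity gives $(L-M)\cdot P^\nu\equiv0$. Consequently
\[
M^{n-\nu}\cdot P^\nu=L^{n-\nu}\cdot P^\nu>0 .
\]
By \eqref{descend} this forces $\dim Y\ge n-\nu$. We know that $\dim F\ge\nu$, so $\dim F=\nu$ and $\dim Y=n-\nu$. Pulling the last inequality back to $\tX$, we get $M_Y^{n-\nu}\cdot(-K_F)^\nu>0$. Hence the nef divisor $-K_F$ is big.

\smallskip\noindent\emph{Step 5. The base.}
If $\dim Y=1$, then $Y$ is an elliptic curve. Otherwise put $\cG=f^{[*]}T_Y\cong\pi^{[*]}\cQ$, a neutral sheaf on $\tX$. By \eqref{both}, the class $\hch(\cG)\cdot\pi^*P^{\nu-1}$ vanishes on $(\pi^*A)^k$. By Corollary \ref{sign} and monotonicity it is numerically trivial. Intersect it with $\pi^*P\cdot f^*H^{\dim Y-2}$, where $H$ is ample on $Y$. Since $f$ is locally trivial, $\hch(\cG)=f^*\hch(T_Y)$, and we obtain
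\[
(-K_F)^\nu\cdot\big(\hch(T_Y)\cdot H^{\dim Y-2}\big)=0 .
\]
As $K_Y\equiv0$, Theorem \ref{lt} gives a quasi-\'etale cover $B\to Y$ by an abelian variety. Then $\tX\times_YB$ is the required cover of $X$.
\end{proof}

\section{Proofs of the main results}

We now prove Theorem \ref{main} and its two corollaries, and then give the example announced in the introduction. As before, $P=-K_X$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The case $j\le\nu-2$.} We show that \eqref{ineq} is strict. Put $S=P^j\cdot A^{n-2-j}$ and $e=P^2\cdot S>0$. Let $r_i$ and $d_i$ be the ranks and degrees of the HN quotients of $T_X$ for $P\cdot S$. Then $\sum d_i=e$, and $d_i\ge0$ by Theorem \ref{ou}. By (a), (b) and Lemma \ref{bog},
\[
2\,\hc_2(X)\cdot S\ge e-\frac1e\sum\frac{d_i^2}{r_i}\ge0 .
\]
If $\hc_2(X)\cdot S=0$, then $r_1=1$ and $d_1=e$. So $T_X$ has a torsion-free quotient $\mathcal R$ of rank $n-1$ with $c_1(\mathcal R)\cdot P^{j+1}\cdot A^{n-2-j}=0$. This class is pseudo-effective and $j+1\le\nu-1$, so monotonicity gives $c_1(\mathcal R)\cdot P^{\nu-1}\cdot A^{n-\nu}=0$. By Lemma \ref{null}(2), $c_1(\mathcal R)$ is numerically a combination of null divisors.

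On the model $X'$ of Proposition \ref{contract}, the corresponding quotient $\mathcal R'$ of $T_{X'}$ therefore has $c_1(\mathcal R')\equiv0$. By Theorem \ref{ou} it is semistable of slope zero for any product of nef divisors. The foliation given by Proposition \ref{foliation} on $X'$ maps to zero in $\mathcal R'$, so its rank is at most one. Hence $\nu\le1$, contradicting $\nu\ge j+2$.

\smallskip\noindent\emph{The case $j=\nu-1$.} Here $\nu\le n-1$. By Corollary \ref{sign} and monotonicity, \eqref{ineq} holds, with equality if and only if $\hc_2(X)\cdot P^{\nu-1}\equiv0$. If equality holds, take $X'$ from Proposition \ref{contract}. By Lemma \ref{invariance}, Theorem \ref{core} applies to $X'$, and we obtain (1)--(3).

Conversely, assume (1)--(3), and let $f\colon\tX\to B$ be the fibration. Put $\widetilde P=-K_{\tX}$. By Lemma \ref{invariance} it suffices to show that $\hc_2(\tX)\cdot\widetilde P^{\nu-1}\equiv0$.

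The group $\Pic(F)$ is discrete, so the restriction $L_F$ of a very ample line bundle on $\tX$ is invariant under the monodromy. Thus $\pi_1(B)$ acts projectively on $H^0(F,L_F)$, and $L_F^{\otimes h^0(L_F)}$ is linearized. Taking a further power, we get a horizontal line bundle $H_0$ such that $T_F\otimes H_0|_F$ is globally generated. Its space of sections is a representation of the abelian group $\pi_1(B)$, so it has an invariant full flag. The associated flat bundle on $B$ is an iterated extension of flat line bundles, hence nef. Its pull-back surjects onto $E=T_f\otimes H_0$.

Restrict $E$ to a general complete intersection surface, and pass to a finite cover on which its reflexive pull-back is locally free. The resulting bundle receives a map from a nef bundle that is surjective outside a finite set, so it is nef. A nef bundle on a surface satisfies $0\le c_2\le c_1^2$. Therefore
\[
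|2\,\hch(E)\cdot S|\le c_1(E)^2\cdot S
\]
for all products $S$ of ample divisors, and by continuity for products of nef divisors.

Now $\dim F=\nu$, and $\widetilde P$, $H_0$ and $c_1(E)$ are rational multiples of horizontal classes. By Lemma \ref{bott}, every quadratic expression in them is numerically killed by $\widetilde P^{\nu-1}$. So $\hch(E)\cdot\widetilde P^{\nu-1}\equiv0$, and after untwisting, $\hc_2(T_f)\cdot\widetilde P^{\nu-1}\equiv0$. Since $T_{\tX}=T_f\oplus\cO^{\oplus(n-\nu)}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{liu}]
A small $\Q$-factorialization is crepant and is an isomorphism over the complement of a set of codimension at least three. So it changes neither $\nu$ nor $c_1^{n-2}\cdot\hc_2$. Apply Theorem \ref{main} to it with $j=n-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dps}]
We may assume $n\ge2$. Let $\cX$ be the canonical smooth stack of $X$. The hypothesis means that $g^*T_{\cX}$ is nef for every map $g$ from a smooth projective curve to $\cX$. It passes to quasi-\'etale covers of $X$, since these are \'etale covers of $\cX$. Note that $X$ is $\Q$-factorial and klt, and that $P$ is nef.

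As in the smooth case \cite{DPS}, every effective divisor $D$ is nef. Indeed, let $\mu$ be the multiplicity of $D$ on $\cX$ at a general point of the image of $g$. The leading term of a local equation of $D$ gives a nonzero map $\Sym^\mu g^*T_{\cX}\to g^*\cO(D)$, so $\deg g^*\cO(D)\ge0$. It follows that big divisors are ample. By Lemma \ref{null}(1), there are also no null divisors when $\nu\ge1$.

The stack $\cX$ has a finite cover by a projective variety \cite{Vis}, on which $T_{\cX}$ becomes a nef vector bundle. Hence $0\le\hc_2(X)\cdot S\le P^2\cdot S$ for every product $S$ of nef divisors.

If $\nu=n$, then $P$ is big, hence ample. If $\nu=0$, Theorem \ref{lt} applies. Otherwise $\hc_2(X)\cdot P^{\nu-1}\equiv0$, and Theorem \ref{core} gives a cover $\tX$ with a fibration $f\colon\tX\to B$. For $H$ ample on $B$, the divisor $-K_{\tX}+f^*H$ is nef and big, hence ample. So the fibre is Fano.

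If $\pi_1(X_{\rm reg})$ is finite, then so is the fundamental group of every quasi-\'etale cover of $X$, and the abelian variety is a point.
\end{proof}

\begin{example}\label{ex}
The following is a variant of the quotient construction in \cite[Section 4]{IJL}. Let $m\ge4$, let $g,h$ be general cubic forms in $x_0,\dots,x_m$, and let
\[
F=\{u^3=g(x),\ v^3=h(x)\}\subset\PP^{m+2}.
\]
This is a smooth Fano variety of dimension $m$. A primitive cube root of unity $\zeta$ acts on it by $(u,v)\mapsto(\zeta u,\zeta v)$. The fixed locus is $Z=\{u=v=0\}$, of codimension two.

Let $\zeta$ act on an elliptic curve $B$ by complex multiplication, and put $X'=(B\times F)/\langle\zeta\rangle$. The singular locus of $X'$ consists of three copies of $Z$, with transversal type $\frac13(1,1,1)$. Blowing them up gives a crepant resolution $X\to X'$.

The manifold $X$ has dimension $n=m+1$, and $-K_X$ is nef with $\nu=m$. The exceptional divisors are null, because $\dim Z=\nu-2$. By Theorem \ref{main},
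\[
c_1(X)^{n-2}\cdot c_2(X)=0 .
\]
On the other hand, $X$ maps onto $B/\langle\zeta\rangle\cong\PP^1$ with general fibre $F$. So $X$ is rationally connected by \cite{GHS}, and in particular simply connected. Thus no quasi-\'etale cover of $X$ itself maps onto an elliptic curve.
\end{example}

\end{document}
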